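\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\title{The Identities of Higher Derived Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Voronov proved that the Jacobiators of the higher derived brackets of an odd derivation $D$ of a Lie superalgebra $L=K\oplus V$ are the brackets of $D^2$, provided that $K$ is a $D$-invariant subalgebra and $V$ is an Abelian subalgebra. We compute the Jacobiators of the same brackets with no assumptions on $K$, $V$ or $D$. We then prove a converse, which gives the complete list of relations for non-Abelian $V$ that Voronov asked for. Finally, we determine all polynomial identities of the odd brackets taken alone when $D^2=0$, both when $V$ is a subalgebra and when it is an arbitrary complement. They are not the identities of a homotopy Loday algebra, and they have no basis of bounded degree.
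\end{abstract}

\section{Introduction}

Higher derived brackets are due to Voronov~\cite{V1,V2}. One takes a Lie superalgebra $L=K\oplus V$, the projector $P$ onto $V$ along $K$, and a derivation $D$, and sets
\begin{equation}\label{brackets}
\{a_1,\ldots,a_n\}_D=P[\ldots[Da_1,a_2],\ldots,a_n],\qquad a_i\in V.
\end{equation}
By Theorem~1 of~\cite{V2}, for odd $D$ the Jacobiators of these operations are the brackets of $D^2$. The theorem has three hypotheses: $K$ is a subalgebra, $D$ preserves $K$, and $V$ is an Abelian subalgebra. Voronov asked how a $0$-ary bracket, or background, can be included~\cite[\S3]{V2}. He also asked what replaces the Jacobi identities when $V$ is not Abelian, and what the full list of relations is in that case~\cite[\S5]{V2}.

For Abelian $V$, Cattaneo and Sch\"atz~\cite{CS} included a background by adding an inner derivation to one that preserves $K$. For non-Abelian $V$, the main results so far change the brackets. Bandiera~\cite{Ba} symmetrized them and added terms with Bernoulli coefficients, obtaining an $L_\infty$-algebra whenever $V$ is a subalgebra. Bordemann~\cite{Bo} did the same for any complement $V$, using an induced module and convolution formulae. Bering~\cite{Be} found Jacobi-like identities for the symmetrized brackets with $P=\id$, and Akman and Ionescu~\cite{AI} passed to cohomology. In special settings, nested brackets give Loday or homotopy Loday algebras~\cite{KS,U,Pe}. To our knowledge, the relations satisfied by the operations~\eqref{brackets} themselves have not been determined. We determine them here.

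Section~\ref{secjac} contains two theorems. Theorem~\ref{thmjac} is a formula for the Jacobiators of~\eqref{brackets} that needs none of the three hypotheses and allows any background. When $K$ is a subalgebra, it gives a necessary and sufficient condition on $D$ for Voronov's relations to hold. Theorem~\ref{thmreal} is the converse: every abstract system of operations satisfying these relations comes from some $L=K\oplus V$. Corollary~\ref{corlie} is the resulting answer to Voronov's question.

These relations involve the even brackets that $V$ inherits from $L$. By contrast, the $L_\infty$ identities and the Loday identity of the classical derived bracket involve only odd operations. Our hardest result, Theorem~\ref{thmid} in Section~\ref{secid}, eliminates the even brackets. For a subalgebra $K$ and a generator of square zero it gives the following complete lists of identities.
\begin{center}
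\begin{tabular}{l|c|c}
 & $V$ a subalgebra & $V$ any complement\\ \hline
any background & \eqref{idC} & no identities\\
zero background & \eqref{idC} and \eqref{idZ} & \eqref{idZH}
\end{tabular}
\end{center}
The identities~\eqref{idC} are cubic in the brackets. The identities~\eqref{idZ} form an infinite series of increasing degree, and no member of the series can be omitted. In Section~\ref{secex} we also find what survives when either hypothesis on $K$ is dropped.

\textit{Terminology and notation.} The ground field $\Bbbk$ has characteristic zero. All spaces and subspaces are $\mathbb Z_2$-graded, $\tilde a$ is the parity of $a$, $\Pi$ reverses parity, and the sign rule applies to tensor products of maps. For a space $W$ we write $T=T(W)$ for the tensor algebra and $F=F(W)\subset T$ for the free Lie superalgebra. Thus $T=U(F)$ is a cocommutative Hopf algebra, with coproduct $\delta u=\sum u'\otimes u''$, counit $\e$, and $T^+=\Ker\e$. The convolution product $f*g$, the bracket $[f,g]$ of maps, and the form of the Poincar\'e--Birkhoff--Witt (PBW) theorem that we use are recalled in the Appendix.

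\section{Jacobiators of Higher Derived Brackets}\label{secjac}

We begin with abstract operations, on which no symmetry is imposed.

\begin{definition}
A \emph{bracket algebra} is a space $W$ with an odd linear map $q\colon T(W)\to W$. We write $q(a_1\cdots a_n)=\{a_1,\ldots,a_n\}$. The element $q(1)$ is the \emph{background}, and $W$ is \emph{strict} if $q(1)=0$. We define $Q\colon T\to T$, $R\colon T\to F$ and $\theta\colon T\times F\to F$ by
\[
Q=\id*q,\qquad R=qQ-\tfrac12[q,q],\qquad \theta(u,x)=q(ux)-[q(u),x].
\]
\end{definition}

Explicitly, $Q(u)=\sum(-1)^{\tilde u'}u'\,q(u'')$. Note that $\e Q=0$.

Now let $L$ be a Lie superalgebra and $L=K\oplus V$ \emph{any} decomposition into subspaces. Take $T=T(V)$ and $F=F(V)$. Let $\iota\colon F\to L$ be the homomorphism extending the inclusion of $V$, and put $p=P\iota$. The map $p\colon F\to V$ encodes the \emph{even brackets} $P[\ldots[a_1,a_2],\ldots,a_n]$. If $V$ is a subalgebra, they amount to its Lie bracket.

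For a derivation $D$, formula~\eqref{brackets} defines a map $q_D\colon T^+\to V$. Suppose that $D$ is odd and choose any odd $c\in V$. We make $V$ a bracket algebra by setting $q=q_D$ on $T^+$ and $q(1)=c$.

\begin{definition}
The \emph{Jacobiator} is the map $J=pR\colon T\to V$. Its components are
\begin{equation}\label{jacobiator}
J^n(a_1,\ldots,a_n)=\sum_{I\sqcup I'=\{1,\ldots,n\}}\!\!\pm(-1)^{\tilde a_I}
\Bigl(\{a_I,\{a_{I'}\}\}-\tfrac12P\bigl[\{a_I\},\{a_{I'}\}\bigr]\Bigr).
\end{equation}
Here $a_I$ is the subsequence indexed by $I$, $\tilde a_I$ is its total parity, and $\pm$ is the Koszul sign of the shuffle.
\end{definition}

If $V$ is an Abelian subalgebra, the brackets are symmetric and the last term vanishes. Then~\eqref{jacobiator} is the Jacobiator of~\cite{V2}.

Put $D_0=D-\ad c$, and define $\kappa\colon T\to K$ by $\kappa(1)=0$ and
\[
\kappa(a_1\cdots a_n)=(1-P)[\ldots[Da_1,a_2],\ldots,a_n].
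\]

\begin{theorem}\label{thmjac}
\textup{(a)} For any decomposition $L=K\oplus V$, any odd derivation $D$ and any odd $c\in V$,
\begin{equation}\label{master}
J=q_{D^2}-P\bigl(D_0\kappa+\tfrac12[\kappa,\kappa]\bigr)\quad\text{on }T^+.
\end{equation}

\textup{(b)} Let $K$ be a subalgebra, and let $L'$ be the subalgebra generated by $V+DV$. The relations
\begin{align}
J^n(a_1,\ldots,a_n)&=\{a_1,\ldots,a_n\}_{D^2}&&(n\geq1),\label{relJ}\\
q(uh)&=p[q(u),h]&&(u\in T,\ h\in\Ker p)\label{relS}
\end{align}
hold if and only if $D_0(K\cap L')\subset K$. If $V$ is also a subalgebra, then \eqref{relS} always holds, so the condition is equivalent to~\eqref{relJ} alone.
\end{theorem}

Two special cases should be noted. For $c=0$, $D(K)\subset K$ and Abelian $V$, part~(b) gives Voronov's theorem. For general $c$ it shows that the hypothesis of~\cite{CS} is necessary on $L'$, the only part of $L$ that enters~\eqref{brackets}.

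Next, by the \emph{brackets of an odd element} $\Delta\in L$ we mean those given by $D=\ad\Delta$ and $c=P\Delta$. If $K$ is a subalgebra, then $D_0=\ad(\Delta-c)$ preserves it, so \eqref{relJ} and \eqref{relS} hold. With $\Delta^2=\frac12[\Delta,\Delta]$ we also have
\begin{equation}\label{Jzero}
J(1)=P\bigl([\Delta,c]-\tfrac12[c,c]\bigr)=P\bigl(\Delta^2-(\Delta-c)^2\bigr)=P\Delta^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmjac}]
The algebra $T=U(F)$ acts on the semidirect sum $\Der L\ltimes L$ from the right, by $y\cdot x=[y,\iota x]$ for $x\in F$. The Jacobi identity and induction on the length of $u$ give
\[
[y,z]\cdot u=\sum(-1)^{\tilde z\tilde u'}[y\cdot u',z\cdot u''].
\]
Put $A(u)=D\cdot u$. Then $\frac12[A,A](u)=D^2\cdot u$, and $q=PA$ on $T^+$. We have $A(ua)=[A(u),a]$ for $a\in V$, and $Q$ takes values in $T^+$. Hence $qQ=P[A,q]$.

Consider the odd map $N=A-q=(D-c)\e+\kappa$. Computing $\frac12[N,N]$ from each of these two expressions, we get on $T^+$
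\[
\tfrac12[A,A]-[A,q]+\tfrac12[q,q]=D_0\kappa+\tfrac12[\kappa,\kappa],
\]
where all terms take values in $L$. Applying $P$ gives~\eqref{master}.

Now let $K$ be a subalgebra, so that $P[\kappa,\kappa]=0$. For $h\in\Ker p$ we have $\iota h\in K$, and therefore
\[
q(uh)-p[q(u),h]=P[N(u),\iota h]=\e(u)\,PD_0\iota h.
\]
If $V$ is a subalgebra, then $\iota h=ph=0$ and this vanishes. In general, \eqref{relJ} and \eqref{relS} together say that $D_0$ maps $\kappa(T^+)$ and $\iota(\Ker p)$ into $K$. Since $D_0$ is a derivation, this is equivalent to $D_0(K')\subset K$, where $K'\subset K\cap L'$ is the subalgebra generated by these two subspaces.

It remains to show that $K'=K\cap L'$. The space $V+K'$ contains $\iota(F)$ and $A(T^+)$. For $a\in V$ and $u\in T^+$ it therefore contains $[\iota h,a]$ and
\[
[\kappa(u),a]=A(ua)-[q(u),a].
\]
So the generators of $K'$ normalize $V+K'$, and hence all of $K'$ does. As $[V,V]\subset\iota(F)$, the space $V+K'$ is a subalgebra. It contains $V+DV$, so it equals $L'$. Thus $K\cap L'=K'$.
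\end{proof}

We turn to the converse. Write $\lambda_x$ for left multiplication by $x$.

\begin{lemma}\label{lemQ}
For any bracket algebra $W$, the map $Q$ is a coderivation of $T$. For $u\in T$, $x\in F$ and $a_i\in W$ we have
\begin{gather}
Q^2=\id*R,\label{Qsquare}\\
Q(ux)=Q(u)x+\sum(-1)^{\tilde u'}u'\,\theta(u'',x),\label{Qright}\\
[\ldots[Q,\lambda_{a_1}],\ldots,\lambda_{a_n}](1)=q(a_1\cdots a_n).\label{Qleft}
\end{gather}
\end{lemma}

\begin{proof}
The values of $q$ are primitive and $T$ is cocommutative, so $\id*q$ is a coderivation. By~\eqref{leibniz},
\[
Q^2=(\id*q)Q=-Q*q+\id*(qQ)=\id*(qQ-q*q),
\]
which is~\eqref{Qsquare}. From $\delta(ux)=\delta(u)(x\otimes1+1\otimes x)$ we get
\[
Q(ux)=\sum(-1)^{\tilde u'}u'\bigl(q(u''x)+(-1)^{(\tilde u''+1)\tilde x}x\,q(u'')\bigr),
\]
and subtracting $Q(u)x$ gives~\eqref{Qright}. Expanding $\delta(au)$ in the same way gives $[\id*f,\lambda_a]=\id*(f\lambda_a)$ for every $f\colon T\to W$. Iterating this and evaluating at $1$ gives~\eqref{Qleft}.
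\end{proof}

We call a Lie subalgebra $H\subset F$ \emph{stable} if $\theta(T,H)\subset H$. We call it \emph{admissible} if it is stable and contains $R(T)$.

The next lemma uses the realization of a Lie algebra on its formal homogeneous space, due to Guillemin and Sternberg~\cite{GS} and Blattner~\cite{Bl}. It was applied to derived brackets by Bordemann~\cite{Bo}.

\begin{lemma}\label{lemreal}
Let $W$ be a bracket algebra and let $F(W)=H\oplus V$, where $H$ is a stable subalgebra and $V\supset W$. Then there are a Lie superalgebra $L=K\oplus V$, with $K$ a subalgebra, and an odd $\Delta\in L$ whose brackets restrict to $q$ on $W$. The map $p$ restricts on $F(W)$ to the projector onto $V$ along $H$. If $H$ is an ideal, then $V$ is a subalgebra of $L$. If $H$ is admissible, then $\Delta^2=0$.
\end{lemma}

\begin{proof}
By PBW, $M=T/TH$ is a coalgebra whose space of primitive elements is $F/H\cong V$. Let $L$ be the Lie superalgebra of its coderivations, and $K$ the subalgebra of those that annihilate $1$. Left multiplication is a homomorphism $\lambda\colon F\to L$, and we identify $V$ with $\lambda(V)$. For $X\in L$ the element $X(1)$ is primitive. So $L=K\oplus V$ and $PX=X(1)$, which gives the assertion about $p$.

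By~\eqref{Qright}, $Q$ preserves $TH$, and so induces an element $\Delta\in L$. By~\eqref{Qleft} its brackets restrict to $q$. If $R(T)\subset H$, then $\Delta^2=0$ by~\eqref{Qsquare}. If $H$ is an ideal, then $TH=HT$, so $\lambda(H)=0$ and $\lambda(V)=\lambda(F)$ is a subalgebra.
\end{proof}

\begin{theorem}\label{thmreal}
Let $(V,q)$ be a bracket algebra and $p\colon F(V)\to V$ an even linear map equal to the identity on $V$. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] There is a Lie superalgebra $L=K\oplus V$, with $K$ a subalgebra, such that $p$ gives the even brackets and $q$ gives the brackets of an odd element $\Delta\in L$.
\item[\textup{(ii)}] Relation~\eqref{relS} holds, and $p[x-px,\,y-py]=0$ for all $x,y\in F$.
\end{enumerate}
Under these conditions, one can have $\Delta^2=0$ if and only if $J=pR$ vanishes.
\end{theorem}

\begin{proof}
Condition (ii) says exactly that $\Ker p$ is a stable subalgebra. Under (i), $\Ker p=\iota^{-1}(K)$ is a subalgebra, and it is stable by Theorem~\ref{thmjac}. If $\Delta^2=0$, then $J=0$ by \eqref{relJ} and \eqref{Jzero}. For the converse statements, apply Lemma~\ref{lemreal} with $W=V$ and $H=\Ker p$.
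\end{proof}

So, for derivations preserving a subalgebra $K$, condition (ii) and~\eqref{relJ} are all the relations among the even brackets, the brackets of $D$ and the brackets of $D^2$. The part of (ii) involving only $p$ is the known description of a complement to a subalgebra as a flat Sabinin algebra; see~\cite{MPS}.

\begin{corollary}\label{corlie}
Let $V$ be a Lie superalgebra with odd $n$-linear operations, $n\geq1$. They are the higher derived brackets of an odd square-zero derivation that preserves $K$, in some sum of subalgebras $L=K\oplus V$, if and only if all the expressions~\eqref{jacobiator}, with $P$ omitted, vanish and
\begin{equation}\label{transp}
\{\ldots,a,b,\ldots\}-(-1)^{\tilde a\tilde b}\{\ldots,b,a,\ldots\}=\{\ldots,[a,b],\ldots\}.
\end{equation}
\end{corollary}

\begin{proof}
Let $p\colon F\to V$ be the canonical homomorphism. Then~\eqref{relS} says that $q$ factors through $T/T\Ker p=U(V)$, which is~\eqref{transp}. Necessity follows from Theorem~\ref{thmjac}. Sufficiency follows from Lemma~\ref{lemreal}, applied to the ideal $\Ker p$. Here $P\Delta=q(1)=0$, so $\ad\Delta$ preserves $K$.
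\end{proof}

The necessity of~\eqref{transp} was already observed in~\cite[\S5]{V2}.

\section{Examples}\label{secex}

\begin{example}
Let $B$ be a unital associative superalgebra, $L=\End B$, $V=B$ acting by left multiplication, and $PX=X(1)$. Let $\Delta$ be an odd operator with $\Delta1=0$ and $\Delta^2=0$. Its brackets are the unsymmetrized Koszul operations; compare~\cite{AI,Be}. The first two are $\{a\}=\Delta a$ and
\[
\{a,b\}=\Delta(ab)-(-1)^{\tilde a}a\,\Delta b-(-1)^{(\tilde a+1)\tilde b}\,b\,\Delta a.
\]
For even $a,b$ the relation $J^2=0$ reads
\[
\Delta\{a,b\}+\{a,\Delta b\}+\{b,\Delta a\}=[\Delta a,\Delta b].
\]
By the proof of Lemma~\ref{lemreal}, every structure in Corollary~\ref{corlie} embeds in one of this kind, with $B=U(V)$.
\end{example}

The next two examples show what happens when one of the correction terms in~\eqref{master} is present. In both, $(W,q)$ is a strict bracket algebra.

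\begin{example}[$K$ is a subalgebra but is not invariant]
Apply Lemma~\ref{lemreal} with $H=0$. We obtain a sum of subalgebras $L_*=K_*\oplus V$ and an element $\Delta$ whose brackets extend $q$. Adjoin an odd variable $\eta$ and put
\[
L=L_*\oplus\eta L_*,\qquad K=K_*\oplus\eta L_*,\qquad D=\partial/\partial\eta.
\]
Embed $V$ in $L$ by the homomorphism $a\mapsto a+\eta[\Delta,a]$. Its image is complementary to $K$, and the new projector is the old one applied after setting $\eta=0$. Since $D(a+\eta[\Delta,a])=[\Delta,a]$, the brackets of $D$ are those of $\Delta$.

Thus $D^2=0$ and $K$, $V$ are subalgebras, while $q$ is arbitrary. \emph{No identity among the brackets~\eqref{brackets} survives.} If $q$ is symmetric, we may take $H=[F,F]$ instead, and then $V=W$ is Abelian.
\end{example}

\begin{example}[$K$ is invariant but is not a subalgebra]
If $D(K)\subset K$ and $D^2=0$, then $q(q(x))=PDPD\iota x=0$ for $x\in F$. \emph{Nothing else survives, even when $V$ is a subalgebra.}

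Indeed, suppose that $W$ satisfies this identity. Let $L$ be the free Lie superalgebra on $W\oplus DW$, with its acyclic differential $D$. Grade it by the number of letters from $DW$, and put $V=L_0=F$. The map
\[
A\colon T^+\to L_1,\qquad A(a_1\cdots a_n)=[\ldots[Da_1,a_2],\ldots,a_n],
\]
is onto by the Jacobi identity. It is injective, as one sees from the words beginning with a letter from $DW$. Also $A(x)=Dx$ for $x\in F$.

Put $\kappa=A-q$ and $K_1=\kappa(T^+)+D\kappa(T^+)$. Suppose that $\kappa(u)+D\kappa(v)\in F$. Then $DA(v)=0$, so $v\in F$ by acyclicity. Next, $A(u)=Dq(v)$, so $u=q(v)$. Our element is therefore $-q(q(v))=0$. Thus $K_1\cap F=0$. Since $F+K_1\supset L_1$, we can enlarge $K_1$ to a complement $K$ of $F$ by adding a subspace of $L_2$ and all $L_k$ with $k\geq3$. Then $D(K)\subset K$ and $PA=q$.
\end{example}

\section{Identities of the Odd Brackets Alone}\label{secid}

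We now forget the even brackets. Let $\cC$ be the class of bracket algebras that embed in some $V$, where $L=K\oplus V$, $K$ is a subalgebra, and $V$ carries the brackets of an odd $\Delta\in L$ with $\Delta^2=0$. Let $\cS\subset\cC$ be the class obtained by requiring $V$ to be a subalgebra too. Let $\cC_0$ and $\cS_0$ consist of the strict members of these classes. By Section~\ref{secjac}, we get the same classes $\cC_0$ and $\cS_0$ from arbitrary odd square-zero derivations preserving $K$.

\begin{proposition}\label{propcrit}
A bracket algebra $W$ belongs to $\cC$ if and only if $F(W)$ has an admissible subalgebra $H$ with $H\cap W=0$. It belongs to $\cS$ if and only if such an $H$ can be chosen to be an ideal.
\end{proposition}

\begin{proof}
Given an embedding, take $H=F(W)\cap\Ker p$ and use Theorem~\ref{thmreal}. The converse is Lemma~\ref{lemreal}.
\end{proof}

To write down the identities we need two kinds of expressions. For $x_i\in F$ put
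\[
z_0=1,\qquad z_n(x_1,\ldots,x_n)=Q\bigl(z_{n-1}(x_1,\ldots,x_{n-1})\,x_n\bigr)\in T.
\]
For $u_i\in T$ and $k\geq0$ consider the elements
\begin{equation}\label{helements}
\theta\bigl(u_k,\ldots\theta(u_2,\theta(u_1,R(u_0)))\ldots\bigr)\in F.
\end{equation}
The identities are
\begin{align}
q\bigl(u\,R(v)\,w\bigr)&=0,\label{idC}\\
q\bigl(z_n(x_1,\ldots,x_n)\bigr)&=0&&(n\geq0),\label{idZ}\\
q\bigl(z_n(x_1,\ldots,x_n)\,h_1\cdots h_m\bigr)&=0&&(n,m\geq0).\label{idZH}
\end{align}
Here $u,v,w,u_i$ are words, possibly empty, in even and odd variables. The $x_i$ are Lie monomials in the variables, and each $h_j$ has the form~\eqref{helements}. All commutators are expanded in the tensor algebra, so only the odd brackets occur.

For $n=0$, identity~\eqref{idZ} is strictness, and for $n=1$ it is $q(q(x))=0$. Modulo these, its simplest instance with $n=2$ is
\[
\{\{\{a\},b\}\}=(-1)^{\tilde a}\{\{a\},\{b\}\}.
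\]

A list of identities of a class is a \emph{basis} if every polynomial identity of the class holds in every bracket algebra satisfying the list. The \emph{degree} of a bracket monomial is the number of brackets in it. Thus \eqref{idC} has degree $3$ and \eqref{idZ} has degree $n+1$.

\begin{theorem}\label{thmid}
The following are bases of identities:
\begin{enumerate}
\item[\textup{(a)}] for $\cS$, the identities~\eqref{idC};
\item[\textup{(b)}] for $\cS_0$, the identities~\eqref{idC} and~\eqref{idZ};
\item[\textup{(c)}] for $\cC$, the empty list;
\item[\textup{(d)}] for $\cC_0$, the identities~\eqref{idZH}.
\end{enumerate}
\end{theorem}

We treat the four classes together. Fix one of them and let $W$ belong to it. For $\cC$ and $\cC_0$, let $H$ be the smallest admissible subalgebra of $F(W)$. For $\cS$ and $\cS_0$, let $H$ be the smallest admissible ideal. By Proposition~\ref{propcrit},
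\[
H\cap W=0.
\]
Let $Z_0\subset T$ be the span of all values of the $z_n$ for the two strict classes, and put $Z_0=0$ for the other two. Each identity in our list has the form $q(\ldots)=0$. Let $Z=Z(W)\subset T$ be the span of all values of the arguments of this outer $q$. We shall show that $Z\subset\Ker q$, with equality when $W$ is free.

\begin{lemma}\label{lemvalid}
We have $Z=Z_0+TH$ for $\cS,\cS_0$, and $Z=Z_0\,U(H)$ for $\cC,\cC_0$. In all cases $q(Z)=0$.
\end{lemma}

\begin{proof}
We first show that $q(Z_0)=0$ for the strict classes. Let $Y$ be the kernel of $(\id\otimes q)\delta$. It contains $1$, and both $q$ and $Q$ vanish on it. Coassociativity gives $\delta Y\subset T\otimes Y$, and then cocommutativity gives $\delta Y\subset Y\otimes Y$. Hence, for $x\in F$,
\[
\delta(Yx)\subset Yx\otimes Y+Y\otimes Yx.
\]
It follows that $[q,q]$ vanishes on $Yx$. So $qQ(Yx)=R(Yx)\subset H\cap W=0$. For $u\in Y$ we now obtain
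\[
(\id\otimes q)\,\delta Q(ux)=(-Q\otimes q+\id\otimes qQ)\,\delta(ux)=0.
\]
Thus $Q(Yx)\subset Y$. By induction $Z_0\subset Y$, and so $q(Z_0)=0$.

Consider $\cS$ and $\cS_0$. For $h\in H$ we have
\[
q(uh)=\theta(u,h)+[q(u),h]\in H\cap W=0.
\]
So $q(TH)=0$ and $\theta(u,h)=-[q(u),h]$. The Lie ideal generated by $R(T)$ is therefore admissible, and it equals $H$. Hence $TH=T\,R(T)\,T$, as required.

Consider $\cC$ and $\cC_0$. The definition of $\theta$ gives
\[
\theta(u,[x,y])=\theta(ux,y)+[\theta(u,x),y]
-(-1)^{\tilde x\tilde y}\bigl(\theta(uy,x)+[\theta(u,y),x]\bigr).
\]
So the Lie subalgebra generated by the elements~\eqref{helements} is stable, and it equals $H$. This gives $Z=Z_0U(H)$. Finally, if $q(u)=0$ and $h\in H$, then $q(uh)=\theta(u,h)\in H\cap W=0$. Hence $q(Z)=0$.
\end{proof}

For the rest of the proof, $W$ is the \emph{free} algebra of the class on countably many even and odd generators. That is, $W$ is the absolutely free bracket algebra modulo all identities of the class. Each class is closed under subalgebras and direct products, so $W$ belongs to it.

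We can rescale the generators, and we can replace $\Delta$ by $t\Delta$. Therefore $W$ is graded both by degree and by \emph{weight}, the number of generators in a monomial. The same holds for $T$, $F$, $H$, $Z_0$ and $Z$. The sum of degree and weight, which we call \emph{size}, is positive on $W$. For the strict classes the weight itself is positive.

Freeness will be used through the following lifting property.

\begin{lemma}\label{lemlift}
Let $\g$ be a Lie superalgebra, $\chi\colon H\to\g$ a homomorphism and $\tau\colon T\to\g$ an odd linear map such that
\[
\tau Q-\tfrac12[\tau,\tau]=\chi R,\qquad
\tau(uh)-[\tau(u),\chi h]=\chi\theta(u,h)\quad(u\in T,\ h\in H).
\]
Assume that $\chi=0$ for $\cS,\cS_0$, and that $\tau(1)=0$ for $\cS_0,\cC_0$. Then there is a homomorphism $\psi\colon F\to\g$ with $\psi q=\tau$ and $\psi|_H=\chi$. In particular, $\tau$ vanishes on $\Ker q$.
\end{lemma}

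\begin{proof}
Put $W'=W\oplus\g$. The two projections induce homomorphisms $\pi\colon T(W')\to T$ and $\rho\colon F(W')\to\g$. Make $W'$ a bracket algebra by $q'=(q\pi,\tau\pi)$. Then $\pi$ intertwines $q',Q',R',\theta'$ with $q,Q,R,\theta$, and
\[
\rho R'=\bigl(\tau Q-\tfrac12[\tau,\tau]\bigr)\pi,\qquad
\rho\theta'(u,x)=\tau(\pi u\,\pi x)-[\tau(\pi u),\rho x].
\]
The hypotheses therefore imply that
\[
H'=\{x\in F(W'):\ \pi x\in H,\ \rho x=\chi\pi x\}
\]
is an admissible subalgebra. It is an ideal for $\cS,\cS_0$. Also $H'\cap W'=0$, because $H\cap W=0$. By Proposition~\ref{propcrit}, $W'$ belongs to our class.

By freeness there is a homomorphism of bracket algebras $s\colon W\to W'$ sending each generator $a$ to $(a,0)$, and $\pi s=\id$. Extend $s$ to the tensor algebras and put $\psi=\rho s|_F$. Then $\psi q=\rho q's=\tau\pi s=\tau$. The preimage of $H'$ in $F$ is admissible, and is an ideal if $H'$ is. So it contains $H$, which gives $\psi|_H=\chi$.
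\end{proof}

Put $M=T/TH$ and $E=F/H\subset M$, and write $\bar u$ for the class of $u$ in $M$. By Lemma~\ref{lemQ}, $Q$ induces a coderivation of $M$ of square zero, which we also call $Q$. Let $M^+=\Ker\e$, and let $M_n$ be the PBW filtration, so that $\gr M=S(E)$.

\begin{lemma}\label{lemacyc}
For the strict classes, $E$ is acyclic under the differential $d=Q|_E$.
\end{lemma}

\begin{proof}
Since $q(1)=0$, we have $d\bar x=\overline{q(x)}$ for $x\in F$. Moreover, $Q$ preserves the PBW filtration of $T=U(F)$, and induces on $S(F)$ the derivation extending $q|_F$. It therefore induces on $\gr M=S(E)$ the derivation extending $d$.

Suppose that $d\bar x=0$. Then $q(x)\in H\cap W=0$. Apply Lemma~\ref{lemlift} to the Abelian algebra $\g=\Pi(M^+/QM^+)$, with $\chi=0$ and with $\tau$ the natural odd map vanishing on $1$. We find that $\bar x\in QM^+$. So the inclusion $E\to M^+$ induces zero in cohomology.

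We now use induction on the weight $r$, which $Q$ preserves. Suppose that $E$ is acyclic in weights less than $r$. For $k\geq2$, the weight $r$ part of $E^{\otimes k}$ involves only those weights, so it is acyclic. The same holds for its direct summand $S^k(E)$, and this part is zero for $k>r$. Hence $M^+/E$ is acyclic in weight $r$. In that weight the inclusion $E\to M^+$ thus induces an isomorphism in cohomology. As it also induces zero, $E$ is acyclic in weight $r$.
\end{proof}

\begin{lemma}\label{lemker}
For all four classes, $\Ker q\subset Z_0+TH$.
\end{lemma}

\begin{proof}
Let $j\colon M\to M^+\subset T(M^+)$ be the projection along $\Bbbk1$, and put $g=\e+j$. This map has the convolution inverse $g^{-1}=\sum_k(-1)^kj^{*k}$, the sum being finite on each element. Put $\tau=g^{-1}*(gQ)$. By~\eqref{leibniz},
\[
0=gQ^2=(g*\tau)Q=g*(\tau Q-\tau*\tau).
\]
So $\tau Q=\frac12[\tau,\tau]$. Also $\tau(1)=\overline{q(1)}$. Lemma~\ref{lemlift} therefore applies to the composite of $\tau$ with $T\to M$, with $\g=T(M^+)$ and $\chi=0$.

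Let $u\in\Ker q$ be homogeneous. Then $\tau(\bar u)=0$. The components of tensor length one and two of this equation are $Q\bar u=0$ and $(j\otimes Q)\delta\bar u=0$. Together they give
\begin{equation}\label{zerolocus}
(\id\otimes Q)\,\delta\bar u=0.
\end{equation}
Suppose that $\bar u\neq0$, and let $n$ be least with $\bar u\in M_n$.

For $\cS$ and $\cC$, the background $c$ of $W$ is nonzero, because these classes contain the odd line $L=V=\Bbbk\Delta$. Hence $Q(1)=\bar c\neq0$. Modulo $M_{n-1}\otimes M$, where $M_{-1}=0$, the left side of~\eqref{zerolocus} equals $\pm\bar u\otimes\bar c$. This is a contradiction, so $u\in TH$.

For the strict classes we use induction on $n$. The case $n=0$ is covered by $z_0=1$. Let $n\geq1$, and let $\sigma\in S^n(E)$ be the symbol of $\bar u$. By~\eqref{zerolocus}, the component of $\delta\sigma$ in $S^{n-1}(E)\otimes E$ lies in $S^{n-1}(E)\otimes\Ker d$. Extend a basis of $\Ker d$ to a basis of $E$. Then the partial derivatives of the polynomial $\sigma$ in the added variables vanish. So, by Lemma~\ref{lemacyc},
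\[
\sigma\in S^n(\Ker d)=S^n(dE).
\]
On the other hand, $Q$ induces the derivation $d$ on symbols. It follows by induction that the class of $z_n(x_1,\ldots,x_n)$ lies in $M_n$ and has symbol $\pm\,d\bar x_1\cdots d\bar x_n$. Hence there is $z\in Z_0$ with $\bar u-\bar z\in M_{n-1}$. By Lemma~\ref{lemvalid}, $q(u-z)=0$, and the induction hypothesis applies.
\end{proof}

\begin{lemma}\label{lemequal}
For all four classes, $\Ker q=Z$.
\end{lemma}

\begin{proof}
For $\cS$ and $\cS_0$ this follows from Lemmas~\ref{lemvalid} and~\ref{lemker}. Consider $\cC$ and $\cC_0$. We first show that $H$ is generated by part of a free generating set of $T$.

Let $\chi\colon H\to\g=H/[H,H]$ be the projection. By PBW, $T$ is a free right $U(H)$-module, with a basis consisting of $1$ and elements of $T^+$. Define $f\colon T\to\g$ by taking the coefficient of $1$ and projecting it to
\[
U(H)\big/\bigl(\Bbbk1+U(H)^+U(H)^+\bigr)=\g.
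\]
Then $f(uh)=\e(u)\chi(h)$ for $u\in T$ and $h\in H$. Put $\tau=fQ$. Formulae \eqref{Qsquare} and \eqref{Qright}, together with $\e Q=0$, give
\[
\tau Q=\chi R,\qquad \tau(uh)=\chi\theta(u,h).
\]
In the strict case $\tau(1)=0$. By Lemma~\ref{lemlift}, $\chi$ extends to a homomorphism from $F$ to the Abelian algebra $\g$. Hence
\[
H\cap[F,F]=[H,H].
\]

Choose homogeneous elements $y_i\in H$ lifting a basis of $H/[H,H]$. They generate $H$, since size is positive. By the last equality, they can be completed to a homogeneous family in $F$ lifting a basis of $F/[F,F]=W$. This family generates the associative algebra $T$ freely. Indeed, the endomorphism of $T$ sending each basis vector of $W$ to its lift differs from the identity by terms of greater tensor length, so it is invertible in each size. In these free generators, $TH$ is spanned by the words that end in some $y_i$.

Now let $u\in\Ker q$ be homogeneous. By Lemma~\ref{lemker}, $u=z+\sum u_iy_i$, with $z\in Z_0$ and with homogeneous $u_i$ of smaller size than $u$. Since $\sum q(u_iy_i)=0$, we have
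\[
\sum[q(u_i),y_i]=-\sum\theta(u_i,y_i)\in H,
\qquad\text{so}\qquad \sum\pm\,y_i\,q(u_i)\in TH.
\]
The summands of the last sum have different first letters, and each $q(u_i)$ lies in $T^+$. It follows that each $q(u_i)$ lies in $TH$. But $TH\cap W=H\cap W=0$, so $u_i\in\Ker q$. By induction on size, $u\in Z_0U(H)=Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmid}]
The listed identities hold in the class by Lemma~\ref{lemvalid}. Let $W^\sharp$ be the free algebra, on the same generators as $W$, subject only to these identities. It is graded by degree, and we must show that the surjection $W^\sharp\to W$ is injective.

It is bijective in degree $0$, since any space with zero brackets belongs to the class. Suppose that it is bijective in degrees less than $k$, where $k\geq1$. Then so is $T(W^\sharp)\to T(W)$. An element of degree $k$ in $W^\sharp$ has the form $q(u)$, with $u\in T(W^\sharp)$ of degree $k-1$. If it maps to zero, then the image of $u$ lies in $Z(W)$ by Lemma~\ref{lemequal}. The graded space $Z(W^\sharp)$ maps onto $Z(W)$, so $u\in Z(W^\sharp)$. Thus $q(u)=0$.
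\end{proof}

\begin{corollary}
Modulo strictness, the identities of degree two of $\cS_0$ and of $\cC_0$ are exactly $q(q(x))=0$, where $x$ is a Lie polynomial. In particular, the homotopy Loday identity
\[
\{\{a,b\}\}+\{\{a\},b\}+(-1)^{\tilde a}\{a,\{b\}\}=0
\]
fails in $\cS_0$, and no change of its signs or nonzero coefficients repairs it.
\end{corollary}

\begin{proof}
In the basis for $\cS_0$, all identities other than~\eqref{idZ} with $n\leq1$ have degree at least three, and so do their consequences. The statement for $\cC_0$ follows, since $\cC_0\supset\cS_0$ and $q(q(x))=0$ holds in $\cC_0$.
\end{proof}

\begin{corollary}
For each $n\geq1$, the $n$-th identity~\eqref{idZ} does not follow from~\eqref{idC} and the other identities~\eqref{idZ}. Neither $\cS_0$ nor $\cC_0$ has a basis of identities of bounded degree.
\end{corollary}

\begin{proof}
Let $W_n$ have a basis $a,b,e$, with $b$ even and $a,e$ odd. Put $q(a)=b$ and $q(b^n)=e$, and let $q$ vanish on all other words. Let $I\subset T$ be the ideal generated by $e$ and all commutators. Then $q(I)=0$. Since $qQ$ takes values in $\Bbbk e$, we have $R(T)\subset I$, so~\eqref{idC} holds.

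By~\eqref{Qright}, $Q$ preserves $I$. On $T/I=S(\Bbbk a\oplus\Bbbk b)$ it induces the derivation $a\mapsto b$, $b\mapsto0$. Modulo $I$, every value of $z_m$ is therefore a multiple of $b^m$, and $z_m(a,\ldots,a)\equiv b^m$. So the $m$-th identity~\eqref{idZ} holds in $W_n$ exactly when $m\neq n$.

By Theorem~\ref{thmid}, every identity of $\cS_0$ of degree at most $n$ follows from the members of the basis of degree at most $n$. Hence it holds in $W_n$. The same is true for $\cC_0$, whose identities are among those of $\cS_0$. But the $n$-th identity~\eqref{idZ} holds in both classes and fails in $W_n$.
\end{proof}

\section{Discussion}

The results have a geometric reading. The coalgebra $M$ consists of the distributions on a formal homogeneous space, and $Q$ is a homological vector field on that space. Symmetrization identifies $M$ with a symmetric coalgebra, and the Taylor coefficients of $Q$ in these coordinates form an $L_\infty$-structure. This is the mechanism behind the symmetric brackets of~\cite{Ba,Bo}, and relation~\eqref{relJ} for an invariant subalgebra $K$ is the counterpart of their results for the operations~\eqref{brackets}. When $V$ is a subalgebra, the operations~\eqref{brackets} describe $Q$ in the left-invariant frame of the formal group of $V$. This frame does not commute, which accounts for the Lie bracket in~\eqref{jacobiator}.

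Equation~\eqref{zerolocus} says that a distribution is supported on the zero locus of $Q$, and the elements $z_n$ describe the gauge orbit of the base point. Lemmas~\ref{lemacyc} and~\ref{lemker} show that in the free strict case the zero locus is a single orbit. This is the origin of the series~\eqref{idZ}. With a nonzero background the zero locus is empty, and the series disappears.

Theorem~\ref{thmreal} characterizes the even and odd brackets together by identities. No such characterization exists for the odd brackets alone. Take the free algebra with one odd binary bracket, set all other brackets to zero, and divide by the elements of degree at least three. The result satisfies \eqref{idC} and \eqref{idZ}, hence all identities of the four classes. But for distinct generators $R(a_1a_2a_3)$ is a nonzero element of the algebra itself, so the algebra is not in $\cC$. Thus none of the four classes is a variety, and membership is decided by Proposition~\ref{propcrit}.

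We do not claim that the lists \eqref{idC} and \eqref{idZH} are irredundant. Characteristic zero was used in the PBW theorem and in the arguments with symmetric powers, and we have not determined the identities in positive characteristic.

\appendix
\section{Appendix. Convolution and induced coalgebras}

Let $C$ be a cocommutative coalgebra. For linear maps $f,g$ from $C$ to an associative superalgebra, respectively a Lie superalgebra, put
\[
(f*g)(u)=\sum(-1)^{\tilde g\tilde u'}f(u')g(u''),\qquad
[f,g](u)=\sum(-1)^{\tilde g\tilde u'}[f(u'),g(u'')].
\]
The first operation is associative with unit $\e$. The second is a Lie superbracket. For an associative target it is the commutator of $*$, so that $f*f=\frac12[f,f]$ for odd $f$. An operator $Q$ on $C$ is a \emph{coderivation} if $\delta Q=(Q\otimes\id+\id\otimes Q)\delta$. For an odd coderivation,
\begin{equation}\label{leibniz}
(f*g)Q=(-1)^{\tilde g}(fQ)*g+f*(gQ).
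\end{equation}

Let $F$ be a Lie superalgebra, $H$ a subalgebra and $V$ a complement to $H$. We use the PBW theorem (see, for instance, \cite{Sch}) in the following standard form. Symmetrization followed by multiplication is an isomorphism
\[
S(V)\otimes U(H)\to U(F)
\]
of coalgebras and of right $U(H)$-modules, compatible with the filtrations by the number of factors.

Consequently $M=U(F)/U(F)H$ is isomorphic to $S(F/H)$ as a coalgebra. Its primitive elements are $F/H$, and $F\cap U(F)H=H$. Let $M_n$ be the span of the classes of products of at most $n$ elements of $F$. Then $\gr M=S(F/H)$, and $\gr U(F)\to\gr M$ is the natural map $S(F)\to S(F/H)$.

\end{document}
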